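# Quantization of individual Hénon-Heiles resonances by a complex periodic orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine individual resonances of the Hénon-Heiles potential in a fixed energy interval above the barrier, without any assumption on its mixed classical dynamics. The straight-line orbit A ceases to exist at the barrier but survives as a complex orbit. We prove that the curve on which its action is real bounds a resonance-free strip. Within any distance $O(\hbar)$ of this curve, all resonances form triplets on parallel rays. They obey a quantization rule with error $O(\hbar^2)$, which can be corrected to all orders. The spacing of the rays is obtained in closed form in the threshold limit.

## I. Introduction

Periodic orbit theory [1,2] describes spectra that have been averaged over an energy range of order $\hbar$. Kaidel, Winkler and Brack [3] showed numerically that it also does so for the resonances of the Hénon-Heiles (HH) potential above the barrier, where stable and unstable orbits coexist. They considered the individual resonances to be out of semiclassical reach, because ever more bifurcations must be treated as the resolution grows. They also noticed that some resonances line up on rays in the complex plane, and attributed this to a separable approximation.

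Rigorous quantization rules for resonances have mostly required a simple trapped set. Examples are one hyperbolic orbit [4,5], one saddle point [5,6], and homoclinic orbits to a potential maximum [7]. The reduction to a quantum map in [8] is designed for topologically one-dimensional trapped sets. None of these covers the HH system, which at the barrier traps a whole energy shell. Closest to our setting is the work of Sjöstrand and Zerzeri [9] on a well with one saddle. They count the resonances near the saddle energy and bound the number of broad ones, but do not locate them.

Here we show that the broad resonances can be found one by one, positions and widths alike, in the full non-integrable system. Far below the real axis, only the orbit that crosses the well fastest contributes, and the other orbits and their bifurcations drop out. The resulting rule has the form known for stable real orbits [10]. We use the phase-space deformations of Helffer and Sjöstrand [11]. The idea that an extremal orbit governs a spectral edge, and the local analysis near it, have precedents in [12]. The main new step is a global deformation that isolates the complex orbit A from the rest of the dynamics.

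## II. Resonances and the complex orbit A

We scale the coupling $\alpha$ to 1, which replaces $\hbar$ by $\alpha^2\hbar$. With $q=(x,y)$ and polar coordinates $(r,\phi)$,
$$H=\tfrac12p^2+V,\qquad V=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3=U(r)+\tfrac13r^3\sigma ,$$
where $U(r)=r^2/2-r^3/3$ and $\sigma=1+\sin3\phi\ge0$. The three saddles lie at $r=1$ and have energy $1/6$.

The resonances are the eigenvalues of the rotated operator $H_\theta=\frac12e^{-2i\theta}\hat p^2+V(e^{i\theta}q)$; see [13] for its spectral theory. We fix $\theta=\pi/8$. The symbol satisfies
$$\mathrm{Im}\,(e^{-3i\theta}H_\theta)=-\tfrac12(p^2\sin5\theta+r^2\sin\theta),\tag{1}$$
so it is elliptic at infinity for the order function $1+p^2+r^2+|x^2y-y^3/3|$. By the standard calculus [14], for small $\hbar$ the resolvent is compact, and the Schwartz functions form a core containing all generalized eigenfunctions.

The orbit A lies in the plane $\Pi=\{x=p_x=0\}$ and has two rotated copies. We continue it through the upper half plane to $E=1/6+\zeta$ with $\mathrm{Re}\,\zeta>0$. Its turning points become $y_1\approx-1/2$ and $y_2=1+i\sqrt{2\zeta}+O(\zeta)$. Its action is
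$$S(E)=2\int_{y_1}^{y_2}p_y\,dy,\qquad p_y=\sqrt{2(E-U(y))}.$$
Continuing the known logarithmic behaviour of the period $T=S'$ [15] gives
$$T=\log(72/\zeta)+i\pi+O(\zeta\log\zeta),\qquad S=\tfrac65+\zeta(T+1)+O(\zeta^2\log\zeta).$$
Hence $\mathrm{Im}\,S=0$ on a curve, which we call the *edge*:
$$E_0(\varepsilon)=\tfrac16+\varepsilon-i\delta(\varepsilon),\qquad \delta=(\pi+o(1))\,\frac{\varepsilon}{\log(1/\varepsilon)} .$$

At $E_0$ the turning points are joined by a Stokes line, on which $p_y\,dy$ is real. The *cycle* is this line traversed back and forth, in complex time $dt=dy/p_y$. Transverse perturbations obey Hill's equation
$$\ddot x+(1+2y)x=0 .\tag{2}$$
We shall see that (2) has a Floquet solution $x(t)$ with multiplier of modulus less than 1, and that $x-i\dot x\neq0$ on the cycle. Let $i\nu$ be the increment of $\log(x-i\dot x)$ around the cycle. Then $\mathrm{Im}\,\nu>0$, and $\nu(E)$ continues analytically near the edge.

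**Theorem.** *There is $\varepsilon_0>0$ with the following property. For $0<\varepsilon_1<\varepsilon_2<\varepsilon_0$ and $C_0>0$ there are $c,C,\hbar_0>0$ such that the statements below hold for $\hbar<\hbar_0$. Let*
$$\Omega=\{E_0(\varepsilon)+i\eta:\ \varepsilon_1\le\varepsilon\le\varepsilon_2,\ -c\le\eta\le C_0\hbar\},$$
*and let $E_{kn}$ denote the solutions near the edge of*
$$\boxed{\,S(E)=\hbar\left[2\pi\left(k+\tfrac12\right)+\left(n+\tfrac12\right)\nu(E)\right],\qquad k\in\mathbb Z,\quad n=0,1,2,\dots}\tag{3}$$

1. *Every resonance in $\Omega$ lies within $C\hbar^2$ of some $E_{kn}$.*
2. *Exactly three resonances, counted with algebraic multiplicity, lie within $C\hbar^2$ of each $E_{kn}\in\Omega$.*
3. *These three have a common expansion to all orders in $\hbar$, with coefficients given by quadratures along the cycle.*

The points $E_{kn}$ are spaced by amounts of order $\hbar$, so each triplet is resolved.

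In Secs. III and IV and in the Appendices, $o(1)$ refers to $\varepsilon\to0$. In Secs. V and VI, $\varepsilon$ is small and fixed, $\hbar\to0$, and constants may depend on $\varepsilon$. All constructions can be made locally smooth in $\varepsilon$, which gives uniformity on $[\varepsilon_1,\varepsilon_2]$.

## III. The Stokes line

At the barrier energy, A is the separatrix $y=1-\frac32\,\mathrm{sech}^2(t/2)$. The quotient $\ell(y)=t/\dot y$ is even in $t$, so it is an analytic function of $y$, also at $y=-1/2$. We write $R=1-y$, and later $R=1-r$.

**Lemma 1.** *For small $\varepsilon$ there is a smooth curve $\rho(y)=y+if(y)$, starting slightly to the left of $y_1$, with $|f'|\le0.6$, $|f''|\le C\varepsilon^{-1/2}$, and $f=y\tan\theta$ for $y\ge4$. With $\psi=\arg\rho'$, $\beta=\arg\rho$ and $y_*=\mathrm{Re}\,y_2+c\sqrt\varepsilon$, it has these properties.*

(a) *For $y\le y_*$, $\rho'^2(U(\rho)-E_0)$ is real. It has simple zeros at $\rho=y_1,y_2$, is negative between them, and is positive outside.*

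(b) *$f/\delta\to\ell$ in $C^\infty$ on compact subsets of $y<1$.*

(c) *$0<\beta<\psi$ and $f=O(\sqrt\varepsilon)$ for $2/3\le y\le y_*$.*

(d) *For $y\ge y_*$ one has $\psi\ge0$, $0<\beta\le\theta$ and $\mathrm{Im}[e^{-3i\beta}(U(\rho)-E_0)]<0$.*

*Proof.* Put $\mathcal S(y)=\int_{y_1}^yp_y\,dy$. Both turning points lie on the set $\mathrm{Im}\,\mathcal S=0$. At a simple turning point, the $2/3$ power of the action measured from it is a conformal coordinate. An arc of this set therefore continues analytically through the point, and (a) holds along it. We follow the arc through three zones.

*Compact subsets of $y<1$.* For real energy the arc is the real axis. It depends analytically on the energy by the implicit function theorem, applied near $y_1$ in the conformal coordinate. To first order, $\mathrm{Im}\,\mathcal S=-\delta t+f\dot y$. This gives (b).

*The zone $L\sqrt\varepsilon\le R\le1/3$, with $L$ large.* On the real axis, $0<-\mathrm{Im}\,\mathcal S\le C\delta\log(1/\varepsilon)\le C\varepsilon$. Up to height $cR$, $\mathrm{Im}\,\mathcal S$ increases vertically at the rate $\mathrm{Re}\,p_y\asymp R$. It thus has one zero, at a height $0<f\le C\varepsilon/R$. The slope is
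$$f'=\frac{\delta+fy(1-y)+f^3/3}{(\mathrm{Re}\,p_y)^2},\qquad (\mathrm{Re}\,p_y)^2=\big(1+O(L^{-2})\big)\frac{(1-y)^2(1+2y)}3 .$$
So $f'=O(\varepsilon/R^2)$ and $f''=O(\varepsilon/R^3)$. Also $f'>f/y$, because $3y^2\ge\frac{12}7(1-y)(1+2y)$ for $y\ge2/3$.

*The zone $|\rho-1|=O(\sqrt\varepsilon)$.* Put $\rho=1+\sqrt{2\varepsilon}\,v$. Since $\delta/\varepsilon\to0$, the arc issuing from $y_2$ converges smoothly to the curve $\mathrm{Im}\int_i^v\sqrt{v^2+1}\,dv=0$. The substitution $v=-\sinh(a-ib)$ turns this into $2b+\cosh2a\,\sin2b=\pi$. With $\vartheta=\pi-2b\in[0,\pi)$ we get
$$2(v^2+1)=1-\vartheta\cot\vartheta-i\sqrt{\vartheta^2-\sin^2\vartheta},\qquad 2\psi=-\arg(v^2+1).$$
Now $1-\vartheta\cot\vartheta\ge\vartheta^2/3$ and $\vartheta^2-\sin^2\vartheta\le\vartheta^4/3$. Therefore $0<\psi\le\pi/6$, with equality at $v=i$, while $\beta=O(\sqrt\varepsilon)$. As $\mathrm{Re}\,v\to-\infty$, $\mathrm{Im}\,v=O(1/|\mathrm{Re}\,v|)$, so this arc joins the previous one by uniqueness. This proves (a) and (c).

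Beyond $y_*$ we continue straight, with slope close to $\tan(\pi/6)<0.6$, until the ray $\arg\rho=\theta$ is reached, and smooth the joins. There $\beta$ and $|\rho|-1$ both exceed $c\sqrt\varepsilon$. Hence
$$\mathrm{Im}[e^{-3i\beta}(U(\rho)-E_0)]\le-\sin\beta\left[\tfrac12(|\rho|^2-1)-3\varepsilon\right]+\delta<0 .\qquad\square$$

## IV. Deformation of phase space

For a real function $G(q,p)$, put
$$\Lambda_G=\{(q+i\partial_pG,\ p-i\partial_qG)\},\qquad h(q,p)=H(q+i\partial_pG,\ p-i\partial_qG)-E_0 .$$
The choice $G=f(r)p_r$ is a complex scaling along the curve of Lemma 1. It cannot be used near the origin, where the three copies of A require three different displacements. There $G$ must depend nonlinearly on the momentum.

The following lemma, a strict subsolution in the spirit of [16], expresses that A is the fastest passage through the well. Let $\Sigma=\{H=1/6,\ r<1\}$, and let $\mathcal A\subset\Sigma$ be the union of the three separatrices.

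**Lemma 2.** *There are $R_0>0$ and a smooth $D_3$-invariant function*
$$\Theta=\chi(r)\,\ell(r)p_r+(1-\chi(r))\,\Theta_1$$
*on $\Sigma$ such that, along the flow,*
$$1-\dot\Theta\ge c\,\mathrm{dist}(\cdot,\mathcal A)^2\qquad\text{for }R\ge R_0/2 .$$
*Here $\chi=0$ for $R\ge2R_0$, $\chi=1$ for $R\le R_0$, and $\Theta_1=\ell(y)p_y$ on $\mathcal A\cap\Pi$.*

The proof is in Appendix A.

Extend $\Theta_1$ to an invariant, compactly supported function on phase space that equals $\ell(y)p_y$ on $\Pi$ near the separatrix. To do so, compose $\Theta_1-\ell(y)p_y$ with the retraction onto $\Sigma$ along $\nabla H$, which preserves $\Pi$. Let $\chi_A$ be a reflection-invariant cutoff equal to 1 near $\mathcal A\cap\Pi\cap\{R\ge R_0\}$. Define
$$G=\chi f(r)p_r+(1-\chi)\Big[\delta\Theta_1+\chi_A\,\big(f(y)-\delta\ell(y)\big)p_y+\text{two rotated copies of the last term}\Big].$$
Thus $G=F(q)\cdot p+G_1$, with $F=\chi f\,q/r$ and $\|DF\|\le0.6$. The part $G_1$ has compact support and is $O(\delta)$ in $C^\infty$.

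**Lemma 3.** *For small $\varepsilon$, $h$ vanishes only on three simple closed curves, whose images in $\Lambda_G$ are the cycle and its rotated copies. Near the one in $\Pi$,*
$$\rho'(y)^2h=Q(y,p_y)+h_2+O(|(x,p_x)|^4).\tag{4}$$
*Here $Q$ is real, $dQ\ne0$, and $h_2$ is a quadratic form in $(x,p_x)$ with positive definite imaginary part.*

*Proof.* On $\Pi$ near the orbit, $G=f(y)p_y$. The transverse first derivatives of $G$ vanish there by symmetry. This gives (4) with
$$Q=\tfrac12|\rho'|^4p_y^2+\rho'^2(U(\rho)-E_0).$$
By Lemma 1(a), $Q=0$ is a smooth closed curve. It remains to exclude other zeros and to prove the positivity.

For $R\le R_0$, with angular momentum $L_\phi$,
$$h=\tfrac12\bar\rho'^2p_r^2+\bar\rho^2\frac{L_\phi^2}{2r^4}+\tfrac13\rho^3\sigma+U(\rho)-E_0 .$$
If $r\le y_*$, Lemma 1(a,c) gives $\mathrm{Im}(\rho'^2h)=aL_\phi^2+b\sigma$ with $a,b>0$. This vanishes only on $\Pi$ and its copies, and it has a positive transverse Hessian. If $r\ge y_*$, Lemma 1(d) gives $\mathrm{Im}(e^{-3i\beta}h)<0$.

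For $R\ge R_0/2$, $\mathrm{Re}\,h$ is positive at large $p$. On bounded sets, Lemma 1(b) gives, in $C^\infty$,
$$\mathrm{Re}\,h=H-\tfrac16+o(1),\qquad \mathrm{Im}\,h/\delta=1-\dot\Theta+o(1).$$
So the hypersurface $\mathrm{Re}\,h=0$ is close to $\Sigma$. On it, $\mathrm{Im}\,h$ vanishes exactly on the three curves, and so does its differential, by reflection symmetry. The bound of Lemma 2 therefore persists: $\mathrm{Im}\,h\ge c\delta\,\mathrm{dist}^2$, with the distance measured to these curves. Finally, $\mathrm{Im}(\rho'^2h)=\mathrm{Re}(\rho'^2)\,\mathrm{Im}\,h$ on the hypersurface, so $\mathrm{Im}\,h_2>0$. $\square$

## V. Localization in a weighted Bargmann space

Let $\mu=\varepsilon^{-3/4}$ and $w=X+iY\in\mathbb C^2$. The transform
$$u\mapsto\int_{e^{i\theta}\mathbb R^2}e^{-\mu(w-q)^2/2\hbar}u(q)\,dq$$
is a multiple of a unitary map onto the entire functions in $L^2(e^{-2\Phi_\theta/\hbar})$ [14, Ch. 13], where
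$$\Phi_\theta=\tfrac12\mu A_0|Y-X\tan\theta|^2,\qquad A_0=(1-\tan^2\theta)^{-1}.$$
It turns $H_\theta$ into the polynomial differential operator
$$\hat H=-\tfrac12\hbar^2\partial_w^2+V(w+\hbar\partial_w/\mu).$$
Changing the weight on a compact set changes neither the space nor the spectrum. For a weight $\Phi$, put
$$p_\Phi=-2i\partial_w\Phi,\qquad h_\Phi=H(w+ip_\Phi/\mu,\ p_\Phi)-E_0 .$$
Let $\mathcal C$ be the image of the three cycles under $w=q-ip/\mu$, and let $D=\mathrm{dist}(w,\mathcal C)$.

**Lemma 4.** *There is a smooth $D_3$-invariant weight $\Phi$, equal to $\Phi_\theta$ outside a compact set, with these properties.*

(a) *Near $\mathcal C$, the map $w\mapsto(w+ip_\Phi/\mu,\,p_\Phi)$ is a diffeomorphism onto a neighbourhood of the cycles in $\Lambda_G$.*

(b) *$\mathrm{Re}(Nh_\Phi)\ge cD^2$ for a smooth function $N$ that is constant outside a compact set and equals $-i\rho'^2$ on $\mathcal C$.*

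(c) *There is $\Phi_m\le\Phi$, equal to $\Phi$ near $\mathcal C$, such that $\Phi_m-c|w|^2$ is plurisubharmonic and $\Phi-\Phi_m\ge c|w|^2$ for large $w$.*

The proof is in Appendix B. From now on, norms are those of $L^2(e^{-2\Phi/\hbar})$.

Since $\partial_w\bar u=0$, integration by parts replaces each $-i\hbar\partial_w$ by $p_\Phi$. As $\hat H$ has degree three, this yields on the core
$$\langle N(\hat H-E_0)u,u\rangle=\langle Nh_\Phi u,u\rangle+O(\hbar)\,\|(1+|w|)u\|^2 .$$
For small $\hbar$ it follows that
$$c\|Du\|^2+\mathrm{Re}\big[(E_0-E)\langle Nu,u\rangle\big]\le C\|(\hat H-E)u\|\,\|u\|+C\hbar\|u\|^2.\tag{5}$$

Because $|\psi|<\pi/4$, we have $\mathrm{Re}(iN)\ge c-CD^2$. Taking $E=E_0-i\eta$ in (5) shows that **there are no resonances with $C\hbar\le\eta\le c$**. It remains to treat $E=E_0+\hbar\lambda$ with $\lambda$ bounded.

## VI. Semiclassical calculation of the resonances

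### A. Reduction to the orbit

Near the component of $\mathcal C$ with $w_1=0$, write $w=(\sqrt\hbar\,z,\omega)$. This component is a simple closed curve $\omega(s)$, $s\in\mathbb R/\mathbb Z$. Along it $t'=dt/ds$ is a positive multiple of $\rho'^2$. Hence $\dot\omega=\omega'/t'$ does not vanish, and it winds once around zero.

Thus $y$, $p_y$, $t$ and $W=\int p_y\,d\omega$ are holomorphic functions of $\omega$ on an annulus. The last two are multivalued, with periods $T$ and $S_0=S(E_0)\in\mathbb R$. Put $u=e^{iW/\hbar}a$. Then $a$ has the Floquet multiplier $m=e^{-iS_0/\hbar}$. Since $\hat H$ is Weyl ordered,
$$e^{-iW/\hbar}(\hat H-E_0)e^{iW/\hbar}=\hbar\mathcal L+\hbar^2\mathcal R,\qquad 
\mathcal L=-i\dot\omega\,\partial_\omega-\tfrac i2(\partial_\omega\dot\omega)+H_\perp .\tag{6}$$
Here
$$H_\perp=\tfrac12[\hat p^2+(1+2y)\hat x^2],\qquad \hat x=z+\partial_z/\mu,\qquad \hat p=-i\partial_z .$$
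The operator $\mathcal R$ is a combination, with holomorphic coefficients, of $1$, $\partial_\omega$, $\partial_\omega^2$, $\hbar\partial_\omega^3$ and $\partial_\omega\hat x^2$.

The gradient of $\Phi+\mathrm{Im}\,W$ vanishes on the curve. We normalize $W$ so that the function itself vanishes there too. With $\omega=\omega(s)+i\sqrt\hbar\,\xi\,\omega'(s)$, reflection symmetry gives
$$\Phi+\mathrm{Im}\,W=\hbar\,[\kappa(s)\xi^2+\Phi_2(s,z)]+O(D^3).$$
By Lemma 4(c), $\kappa>0$ and the real quadratic form $\Phi_2$ is strictly subharmonic.

**Lemma 5.** *Let $\hbar\to0$, $\|u\|=1$ and $\|(\hat H-E_0)u\|=O(\hbar)$. Along a subsequence, $m$ converges and, on each of the three curves, $\hbar^{3/4}a$ converges in $L^2_{\rm loc}(s,\xi,z)$. The limit $a_0(s,z)$ is independent of $\xi$ and entire in $z$. Norms and scalar products pass to the limit, with weight $e^{-2\kappa\xi^2-2\Phi_2}|\omega'|^2$. In the same rescaling, $(\hat H-E_0)u/\hbar$ tends weakly to $\mathcal La_0$.*

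*Proof.* By (5), the mass in $D\ge K\sqrt\hbar$ is $O(K^{-2})$, so none is lost in the limit. On bounded sets of $(\xi,z)$ the rescaled $a$ is bounded in $L^2$. By Cauchy's inequalities, so are all $(\sqrt\hbar\,\partial_\omega)^j\partial_z^la$.

Equation (6) then shows that $\partial_\omega a$ is itself locally bounded in $L^2$. Cauchy's inequalities applied to $\partial_\omega a$ give $\hbar\mathcal Ra\to0$. Moreover $\partial_sa$ is bounded and $\partial_\xi a\to0$. Rellich's theorem completes the proof. $\square$

### B. The transverse oscillator

With $a_0=\dot\omega^{-1/2}e^{i\lambda t}b$, the equation $(\mathcal L-\lambda)a_0=0$ becomes
$$i\partial_sb=t'H_\perp b,\qquad b(s+1)=-m\,e^{-i\lambda T}\,b(s).\tag{7}$$

**Lemma 6.** *Equation (7) has a nonzero solution in $L^2(e^{-2\Phi_2})$, entire in $z$, if and only if*
$$-m\,e^{-i\lambda T}=e^{-i(n+1/2)\nu}\quad\text{for some }n\ge0 .\tag{8}$$
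*The generalized kernel of $\mathcal L-\lambda$ is then one-dimensional.*

*Proof.* **Positivity.** Let $H_\perp^\Phi$ be the symbol of $H_\perp$ at $p=-2i\partial_z\Phi_2$, $x=z+ip/\mu$. At $\omega=\omega(s)$, the part of $h_\Phi$ quadratic in $w_1$ is $H_\perp^\Phi-2i\dot\omega\,\partial_\omega\Phi_2$. Multiplying by $t'$ and using (4), we obtain
$$\mathcal E:=\mathrm{Im}(t'H_\perp^\Phi)-\partial_s\Phi_2\ge c|z|^2.\tag{9}$$

**Floquet solutions.** A solution of (2) defines a slope $Z=\dot x/x_\mu$, where $x_\mu=x-i\dot x/\mu$. The Gaussian $e^{iZz^2/2}$ is square integrable when
$$\Psi=\Phi_2+\mathrm{Im}(Zz^2/2)$$
is positive definite. This condition defines an open disc $\mathcal D_s$ of slopes.

If $Z$ is on the boundary and $z$ is a null vector of $\Psi$, then $Zz=-2i\partial_z\Phi_2$. The Riccati equation for $Z$ gives $\partial_s\Psi(z)=-\mathcal E<0$. So the backward monodromy, a Möbius map, sends the closed disc into its interior, and has an attracting fixed point there. This is a Floquet solution $x$ with multiplier of modulus less than 1 and with $Z(s)\in\mathcal D_s$ for all $s$. Let $\tilde x$ be the other Floquet solution.

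**The branch of $\nu$.** The boundary of $\mathcal D_s$ consists of the complex lines that meet the transverse plane of $\Lambda_G$ nontrivially. On the cycle, $G_{xx}$ and $G_{xp_x}$ are $o(1)$, and $G_{p_xp_x}=O(\delta)=o(1/\mu)$. Hence $x-i\gamma p_x$ is injective on that plane for $1/\mu\le\gamma\le1$.

The line $x=i\gamma p_x$ has $Z=\infty$ at $\gamma=1/\mu$, so it stays outside the disc for all these $\gamma$. Thus $x-i\gamma\dot x\ne0$, and $\log x_\mu$ has the same increment $i\nu$ as $\log(x-i\dot x)$.

**Existence.** The operators
$$B=\dot x\hat x-x\hat p=ix_\mu(\partial_z-iZz),\qquad \tilde B=\dot{\tilde x}\hat x-\tilde x\hat p$$
map solutions of the differential equation in (7) to solutions. They have multipliers $e^{i\nu}$ and $e^{-i\nu}$. Direct substitution shows that $b_0=x_\mu^{-1/2}e^{iZz^2/2}$ is a solution. Then $b_n=\tilde B^nb_0$ is a polynomial of degree $n$ times this Gaussian, and has multiplier $e^{-i(n+1/2)\nu}$.

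**Completeness of the list.** Enlarge $\Phi_2$ by a small multiple of $|z|^2$, so that (9) persists. For any solution $b$, all moments and $z$-derivatives of $b$ are square integrable in the new weight. Integration by parts gives, for $b$ and for every $B^jb$,
$$\partial_s\|b\|^2=2\langle\mathcal Eb,b\rangle+O(\|b\|^2)\ge-C\|b\|^2 ,$$
with $C$ independent of $j$. The multipliers of nonzero solutions are therefore bounded away from zero. That of $B^jb$ tends to zero, so $B^jb=0$ for some $j$. Hence $b$ is a combination of $b_0,\dots,b_{j-1}$. Their multipliers are distinct, which proves (8) and uniqueness.

A Jordan chain would give a solution $b$ with $b(s+1)=e^{-i(n+1/2)\nu}[b(s)-iTb_n(s)]$. Then $B^{n+1}b$ is a Floquet solution, so $b$ is again a finite combination of the $b_l$. The monodromy is diagonal on these, which contradicts $T\neq0$. $\square$

The solutions of (8) form a discrete set $\{\lambda_{kn}\}$. Since $S(E_0+\hbar\lambda)=S_0+\hbar\lambda T+O(\hbar^2)$, we have $E_0+\hbar\lambda_{kn}=E_{kn}+O(\hbar^2)$.

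### C. Proof of the Theorem

**Resolvent bound.** If $\lambda$ is bounded and stays at a fixed distance from all $\lambda_{kn}$, then
$$\|(\hat H-E_0-\hbar\lambda)^{-1}\|\le C/\hbar.\tag{10}$$
Otherwise Lemma 5 would produce a nonzero solution of (7) violating (8). So all resonances in $\Omega$ lie within $o(\hbar)$ of points $E_*=E_0+\hbar\lambda_{kn}$. Let $P$ be the spectral projection for a circle around $E_*$ whose radius is a small fixed multiple of $\hbar$. By (10), $\|P\|=O(1)$ and $\|(\hat H-E_*)P\|=O(\hbar)$.

**At most three resonances.** If $P$ had rank at least four, we could choose an orthonormal basis of a four-dimensional invariant subspace. The matrix of $(\hat H-E_*)/\hbar$ in this basis is bounded and its eigenvalues tend to zero. Lemma 5 would then give four orthonormal vectors in the sum of the three generalized kernels. That sum has dimension three by Lemma 6.

**At least three resonances.** The function
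$$e^{iW/\hbar}\,\dot\omega^{-1/2}e^{i\lambda_{kn}t}\,b_n$$
is single-valued and holomorphic near its curve. Its weighted modulus is at most a polynomial in $z$ times $e^{-cD^2/\hbar}$. By (6) it solves the eigenvalue equation with relative error $O(\hbar^2)$.

Cut it off at a fixed small distance from the curve, which creates an exponentially small $\bar\partial$-error. We remove this error by Hörmander's theorem [17]: if $\Phi_m-c|w|^2$ is plurisubharmonic and $\bar\partial g=0$, then $\bar\partial v=g$ has a solution with $\|v\|_{\Phi_m}\le C\sqrt\hbar\,\|g\|_{\Phi_m}$. By Lemma 4(c) and Cauchy's inequalities, the corrected entire function lies in the core and still has error $O(\hbar^2)$.

Rotation gives three normalized, asymptotically orthogonal functions $u_j$ with $(\hat H-E_*)u_j=O(\hbar^2)$. By (10), $Pu_j=u_j+O(\hbar)$, so $P$ has rank three. In the basis $Pu_j$ the matrix of $\hat H-E_*$ is $O(\hbar^2)$. This proves statements 1 and 2.

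**Higher orders.** Expand $a$ and $\lambda$ in powers of $\hbar$ in (6). At each order, write the correction as a finite sum $\sum_lc_l(\omega)\,\dot\omega^{-1/2}e^{i\lambda_{kn}t}b_l$. One obtains scalar equations $-i\dot c_l=g_l$, in which $c_l$ and $g_l$ have multiplier $e^{i(l-n)\nu}$.

For $l\ne n$ these are uniquely solvable, because $\mathrm{Im}\,\nu>0$. For $l=n$ the condition $\oint g_n\,dt=0$ fixes the next coefficient of $\lambda$, because $T\ne0$. This gives three quasimodes with a common energy and an error of any prescribed order. The preceding matrix argument proves statement 3. $\square$

## VII. The rays near the barrier

The imaginary part of (3) shows that the resonances with given $n$ lie on the curve
$$\mathrm{Im}\,E=-\delta(\varepsilon)+\hbar\left(n+\tfrac12\right)\frac{\mathrm{Im}\,\nu}{\mathrm{Re}\,T}+O(\hbar^2),\qquad \varepsilon=\mathrm{Re}\,E-\tfrac16 .$$
Neighbouring triplets on one ray differ by $2\pi\hbar/T$ to leading order. Successive rays are displaced along the real axis by $\hbar\,\mathrm{Im}\,\nu/\mathrm{Im}\,T$.

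We evaluate $\nu$ for $\varepsilon\to0$ by the separatrix approximation used for real energies in [15]. On bounded time intervals, (2) tends to
$$\ddot x+\big(3-3\,\mathrm{sech}^2(t/2)\big)x=0 .$$
The part $R\le R_1$ of the cycle contributes only $\int|y-1|\,|dt|=O(R_1+\sqrt\varepsilon)$. Also, $\mathrm{Im}\,t$ increases monotonically by $\mathrm{Im}\,T\to\pi$, so the free solutions $e^{\pm i\sqrt3t}$ stay bounded. By Gronwall's inequality, the monodromy is, up to $o(1)$, free propagation composed with one scattering on this barrier:
$$2\cos\nu=\frac{e^{-i\sqrt3T}}{\tau}+\frac{e^{i\sqrt3T}}{\bar\tau}+o(1).$$
Here $\tau$ is the transmission amplitude, with [18]
$$|\tau|^{-2}=1+\frac{\cosh^2(\sqrt{47}\,\pi/2)}{\sinh^2(2\sqrt3\,\pi)} .$$
The first term exceeds the second by the factor $e^{2\sqrt3\pi}$. Hence, within $10^{-4}+o(1)$,
$$\mathrm{Im}\,\nu=\sqrt3\,\pi-\log|\tau|\approx5.734 .$$

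The rays are therefore displaced by about $1.825\,\hbar$. The separable model without the term $x^2y$ has $\nu=T$ and would give $\hbar$. The transverse frequency at the saddle alone would give $\sqrt3\,\hbar$.

## VIII. Summary and conclusions

We have proved that one complex periodic orbit determines all HH resonances in a strip along the edge, with their multiplicities and to all orders in $\hbar$. This replaces, in that part of the spectrum, the coarse-grained description of [3] by individual positions and widths. The result holds on energy intervals independent of $\hbar$ and needs no treatment of bifurcations.

Two limitations remain. The theorem concerns the broad resonances near the edge, and says nothing about the narrow ones. Also, $\varepsilon_0$ and $\hbar_0$ are not explicit. It is natural to identify our rays with those observed in [3] at $\alpha=0.1$ up to twice the barrier energy, but the theorem does not establish this, and we have made no numerical comparison.

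## Appendix A: Proof of Lemma 2

Put
$$v=\sqrt{\tfrac13-2U(r)}=R\sqrt{\tfrac{1+2r}3},\qquad I=\frac{L_\phi^2}{2r^2}+\frac{r^3\sigma}3 .$$
On $\Sigma$ we have $p_r^2=v^2-2I$. The equations of motion give $|\dot I|\le3I|\dot r|/r$. If $K(r)$ satisfies $(Kv)'=1/v$, they also give
$$1-\frac d{dt}(Kp_r)=\Big(K'-\frac Kr\Big)\frac{L_\phi^2}{r^2}+\Big(2K'+\frac{3K}r\Big)\frac{r^3\sigma}3 .\tag{A1}$$

Let $t(r)$ be the time along the separatrix from $y=-1/2$ to $y=r$. We use two choices:

- $\Theta_*=\ell(r)p_r$, for which $Kv=t(r)$;
- $\Theta_0=Kp_r$ with $Kv=t(r)-t(0)$.

For $\Theta_0$ the function $K/r$ is increasing, so $\dot\Theta_0\le1$ everywhere. For both choices $K'-K/r=v^{-2}+K(U'/v^2-1/r)$, and (A1) implies
$$1-\dot\Theta_*,\quad 1-\dot\Theta_0\ \ge\ cI\,R^{-2}\log(1/R)\qquad(r\ge2/3).\tag{A2}$$

**A tube around the separatrix.** For trajectories near the separatrix in $\Pi$, let $s$ be the time since crossing $p_y=0$ near $y=-1/2$. Let $J=x^2+p_x^2$ at that crossing. At $r=2/3$ we have $I\asymp J$, in both time directions, and this persists while $r$ is monotone.

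Fix $\kappa$ small, independently of $R_0$. Trajectories with $J\le2\kappa R_0^2$ then run monotonically out to $R=R_0/2$ at both ends, and these segments form an embedded tube. By following trajectories inward, one sees that points with $R_0\le R\le2R_0$ outside the three tubes $J\le\kappa R_0^2$ have $I\ge c\kappa R_0^2$.

The function $g=s-\Theta_*$ vanishes on the separatrix, so by symmetry it is $O(J)$ at $r=2/3$. By (A2), $\dot g\ge cJ/R^2$, while $|\dot r|\le R$. For small $R_0$ and $R\le2R_0$ it follows that $g\ge2J$ at the outgoing end and $g\le-2J$ at the incoming end.

**Gluing.** Choose $\chi$ monotone with $|\chi'|\le2/R_0$, so that $|\dot\chi|\le4$. Let $\chi_1(J)$ equal 1 for $J\le\kappa R_0^2$ and vanish outside the tubes. Put $g_0=J\arctan s$, $\eta=1/\log(1/R_0)$ and
$$\Theta_1=\chi_1(s-g_0)+(1-\chi_1)(1-\eta)\Theta_0 .$$
Since $\dot\chi_1=0$,
$$\begin{aligned}1-\dot\Theta={}&\chi(1-\dot\Theta_*)+(1-\chi)\chi_1\dot g_0+(1-\chi)(1-\chi_1)\big[1-(1-\eta)\dot\Theta_0\big]\\&+\dot\chi\,\chi_1(g-g_0)+\dot\chi\,(1-\chi_1)\big[(1-\eta)\Theta_0-\Theta_*\big].\end{aligned}$$

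The first four terms are nonnegative. The last is supported in $R_0\le R\le2R_0$, and is at least $-C(1-\chi_1)$ with $C$ independent of $R_0$. There, by (A2), the first and third terms sum to at least $c\kappa(1-\chi_1)\log(1/R_0)$, which dominates for small $R_0$.

Thus $1-\dot\Theta>0$ where $\chi_1<1$. Where $\chi_1=1$, the first two terms give $1-\dot\Theta\ge cJ$. This is the required bound.

Finally, $\Theta_0$ is only $C^2$ at the origin. We replace it there by a $C^1$-close smooth invariant function, which the strict inequality $1-(1-\eta)\dot\Theta_0\ge\eta$ permits. $\square$

## Appendix B: Proof of Lemma 4

**The weight near $\Lambda_G$.** Put $d=Y-F(X)$. The projection of $\Lambda_G$ to the $w$-space is
$$X=q-\partial_qG/\mu,\qquad Y=\partial_pG-p/\mu .$$
For $|p|\le C\mu\varepsilon^{0.6}$, the Hessian $M$ of $G$ in the variables $(\sqrt\mu\,q,\ p/\sqrt\mu)$ has norm at most $0.6+o(1)$. This follows from Lemma 1 and $\mu\delta\to0$. By the contraction principle, the projection has a smooth inverse on the slab $|d|\le2\varepsilon^{0.6}$. On this slab define
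$$\Phi_G=\tfrac12\mu|Y|^2+G-\tfrac12\mu|q-X|^2-\tfrac1{2\mu}|p+\mu Y|^2 .$$

The right side is stationary in $(q,p)$. Hence $\partial_X\Phi_G=\partial_qG$ and $\partial_Y\Phi_G=-p$, that is, $p_{\Phi_G}=p-i\partial_qG$. So $h_{\Phi_G}=h$, which will give (a).

Write $\Phi^\flat=\Phi+\frac14\mu(|X|^2-|Y|^2)$; the added term is pluriharmonic. In the variables $(X,-Y)$,
$$\mathrm{Hess}\,\Phi_G^\flat=\tfrac12\mu(1+M)(1-M)^{-1}\ge c\mu .\tag{B1}$$
For $|d|\ge C/\mu$ in the slab we have $G=F\cdot p$. Up to relative errors $o(1)$, it follows that
$$\Phi_G=\tfrac12\mu\,d\cdot Ad,\qquad p_{\Phi_G}=-\mu(1-iDF)Ad,\qquad A=(1-DF^2)^{-1}.\tag{B2}$$

**Extension.** The weight $\frac12\mu A_0|d|^2$ satisfies (B2) exactly, with $A=A_0$. We pass from $\Phi_G$ to it on $\varepsilon^{0.7}\le|d|\le\varepsilon^{0.6}$, using a cutoff in $\log|d|/\log\varepsilon$. Next, with a large constant $M_0$, we replace $F(X)$ by $X\tan\theta$, using a cutoff in $|Y|/M_0\in[1,2]$. This defines $\Phi$, which equals $\Phi_\theta$ for $|w|\ge3M_0$.

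The derivatives of the cutoffs cause relative errors $o(1)+O(1/M_0)$ in $p_\Phi$. So for $|w|\le3M_0$ and $|d|\ge\varepsilon^{0.7}$,
$$\mathrm{Re}(p_\Phi\cdot p_\Phi)\ge c\mu^2|d|^2\ge c\varepsilon^{-0.1},$$
while the potential stays bounded. Thus $h_\Phi\ne0$ there. For $|w|\ge3M_0$, Eq. (1) gives $\mathrm{Im}(e^{-3i\theta}h_\Phi)\le-c|w|^2$. By Lemma 3, $h_\Phi$ vanishes only on $\mathcal C$.

**The multiplier.** Near $\mathcal C$ take $N=(Q-i)\rho'^2$. By (4), $\mathrm{Re}(Nh_\Phi)=Q^2+\mathrm{Im}\,h_2+O(D^3)\ge cD^2$. At infinity take $N=ie^{-3i\theta}$, and elsewhere $N=\bar h_\Phi$. A partition of unity gives (b).

**The minorant.** The construction gives $\Phi\ge0.49\,\mu|d|^2-C/\mu$ everywhere. Let $w_0$ be near $\mathcal C$. Then $d(w_0)$ and $\Phi(w_0)$ are $O(1/\mu)$, and $\nabla\Phi(w_0)=O(1)$.

Let $l_{w_0}$ be the tangent plane of $\Phi^\flat$ at $w_0$, and put $\Delta=w-w_0$. We have $|d(w)|\ge|\mathrm{Im}\,\Delta|-0.6\,|\mathrm{Re}\,\Delta|-C/\mu$. For $a,b\ge0$,
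$$0.49\,(b-0.6a)_+^2+\tfrac14(a^2-b^2)\ge c(a^2+b^2).$$
Therefore
$$\Phi^\flat-l_{w_0}\ge c\mu|\Delta|^2-C|\Delta|-C/\mu .$$
This gives $\Phi^\flat-l_{w_0}\ge c'\mu|\Delta|^2$ for $|\Delta|\ge C'/\mu$. For smaller $|\Delta|$ the same bound follows from (B1).

Define $\Phi_m^\flat$ as the supremum of $l_{w_0}+\frac12c'\mu|w-w_0|^2$ over $w_0$ in a compact neighbourhood of $\mathcal C$. Then $\Phi_m^\flat-\frac12c'\mu|w|^2$ is convex, and $\Phi_m$ has the properties (c). $\square$

## References

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] M. Combescure, J. Ralston and D. Robert, Commun. Math. Phys. **202**, 463 (1999).

[3] J. Kaidel, P. Winkler and M. Brack, Phys. Rev. E **70**, 066208 (2004); see also M. Brack, J. Kaidel, P. Winkler and S. N. Fedotkin, arXiv:nlin/0511005.

[4] C. Gérard and J. Sjöstrand, Commun. Math. Phys. **108**, 391 (1987).

[5] J. Sjöstrand, arXiv:math/0209147.

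[6] A. Melin and J. Sjöstrand, arXiv:math/0111293.

[7] J.-F. Bony, S. Fujiié, T. Ramond and M. Zerzeri, arXiv:1603.07517.

[8] S. Nonnenmacher, J. Sjöstrand and M. Zworski, Commun. Math. Phys. **304**, 1 (2011).

[9] J. Sjöstrand and M. Zerzeri, arXiv:2004.02207.

[10] W. H. Miller, J. Chem. Phys. **63**, 996 (1975); J. V. Ralston, Commun. Math. Phys. **51**, 219 (1976).

[11] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **24–25** (1986).

[12] M. Hitrik and J. Sjöstrand, arXiv:math/0302297, Sec. 6; M. Hitrik and K. Pravda-Starov, arXiv:1105.4801.

[13] E. Caliceti, *Spectral theory and distributional Borel summability for the quantum Hénon-Heiles model*, mp_arc 05-160.

[14] M. Zworski, *Semiclassical Analysis* (AMS, Providence, 2012).

[15] M. Brack, arXiv:nlin/0006034; S. N. Fedotkin, A. G. Magner and M. Brack, arXiv:0804.0118.

[16] A. Fathi and A. Siconolfi, Invent. Math. **155**, 363 (2004).

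[17] L. Hörmander, Acta Math. **113**, 89 (1965).

[18] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §25.
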